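\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Approximating automatic sequences by generalised polynomials}
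\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if an automatic sequence is not ultimately periodic, then generalised polynomials approximate it asymptotically no better than periodic sequences do. In particular, it differs from any generalised polynomial in $\gg\log N$ of the first $N$ places, which is optimal.

We also prove that the integers nearest to the powers of an algebraic number $\lambda>1$ lie in a generalised polynomial set of polylogarithmic growth if and only if $\lambda$ has norm $\pm1$. They can form a generalised polynomial set even if no power of $\lambda$ is a Pisot or Salem number.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence is automatic if a finite automaton computes its $n$-th term from the digits of $n$ in some base. It is a generalised polynomial if it is given by a formula built from real polynomials, sums, products and the floor function. Ultimately periodic sequences have both properties.

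Byszewski and Konieczny \cite{BK20} conjectured that there are no other examples. They proved that any sequence with both properties is periodic outside a set with $O(\log^rN)$ elements in each interval of length $N$. They also reduced the conjecture to the statement that the powers of an integer $k\geq2$ do not form a generalised polynomial set. Konieczny \cite{Kon22} proved this statement, and hence the conjecture. Common factors of the two kinds of sequences are studied in \cite{BKfac}, and \cite{AK23} surveys the area.

In this article we determine how close to a generalised polynomial an automatic sequence can be. Put $[N]=\{0,\dots,N-1\}$ and
\[
\Delta_N(f,g)=|\{n\in[N]\mid f(n)\neq g(n)\}|.
\]
If $f$ is automatic but not ultimately periodic and $g$ is a generalised polynomial, then Konieczny's theorem amounts to $\Delta_N(f,g)\to\infty$. Our main result is the sharp form of this assertion.

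\begin{alphatheorem}\label{A}
Let $f\colon\N_0\to\R$ be automatic and not ultimately periodic, and let $g$ be a generalised polynomial. Then there exists $q\in\N$ such that
\[
\Delta_N(f,g)\geq(1-o(1))\min_b\Delta_N(f,b)\qquad\text{as }N\to\infty,
\]
where $b$ runs over the sequences of period $q$. In particular, $\Delta_N(f,g)\gg\log N$.
\end{alphatheorem}

The constant $1$ is best possible, because periodic sequences are generalised polynomials. The order $\log N$ is attained when $f$ is the characteristic sequence of the powers of $k$ and $g=0$.

Ergodic theory gives Theorem \ref{A} with an error of $o(N)$. The difficult case is therefore that of sparse sequences. There we show that a generalised polynomial set can cover a fixed proportion of an automatic set only by being much larger.

\begin{alphatheorem}\label{B}
Let $Z\subset\N_0$ be an infinite automatic set of lower density zero, let $E\subset\N_0$ be a generalised polynomial set, and let $\delta>0$. Then there exists $c>0$ such that for all sufficiently large $N$,
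\[
|E\cap Z\cap[N]|\geq\delta|Z\cap[N]|\quad\Longrightarrow\quad|E\cap[N]|\geq N^c|Z\cap[N]|.
\]
\end{alphatheorem}

The exponent $c$ has to depend on $E$. Indeed, for each $\e>0$ the powers of $k$ lie in a generalised polynomial set with $O(N^\e)$ elements below $N$ (Example \ref{ex:sharp}). This also answers \cite[Question 1.5]{Kon22}.

Our method is not confined to integer bases. For $\lambda>1$ let $E_\lambda=\{\br{\lambda^n}\mid n\in\N_0\}$, where $\br{x}$ is the integer nearest to $x$. Question A of \cite{BK20} asks whether $\lambda$ must be a Pisot unit if $E_\lambda$ is generalised polynomial. The conjecture above is equivalent to the case $\lambda\in\N$. We obtain a dichotomy for all algebraic $\lambda$.

\begin{alphatheorem}\label{C}
Let $\lambda>1$ be an algebraic number.
\begin{enumerate}
\item If the norm of $\lambda$ is not $\pm1$, then for each generalised polynomial set $E\supset E_\lambda$ there exists $c>0$ with $|E\cap[N]|\gg N^c$.
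\item If the norm of $\lambda$ is $\pm1$, then there exist a generalised polynomial set $E\supset E_\lambda$ and a constant $r$ with $|E\cap[N]|=O(\log^rN)$.
\end{enumerate}
\end{alphatheorem}

Thus $E_\lambda$ is not generalised polynomial if $\lambda$ is rational, or is an algebraic integer other than a unit. In the positive direction, the examples in \cite{BK18,BK23} come from quadratic units, cubic Pisot units with complex conjugates, and Salem numbers. All of these satisfy the hypothesis of the next result.

\begin{alphatheorem}\label{D}
Let $\lambda>1$ be an algebraic unit such that the modulus of each of its conjugates is a rational power of $\lambda$. Then $E_\lambda$ is generalised polynomial.
\end{alphatheorem}

For instance, we may take the root $\lambda=2.243\ldots$ of $X^6-2X^4-6X^3-2X^2+1$, no power of which is a Pisot or Salem number. The answer to Question A of \cite{BK20} therefore remains negative even if Salem numbers are allowed. We do not decide whether $E_\lambda$ itself is generalised polynomial for the remaining $\lambda$ of norm $\pm1$, or for transcendental $\lambda$.

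\subsection*{Contents}
Section \ref{sec:back} lists the results that we quote. Section \ref{sec:dense} contains the ergodic argument. In Section \ref{sec:geo} we prove our main tool, a theorem on generalised polynomial sets that contain many terms of a linear recurrence sequence. We deduce Theorems \ref{A} and \ref{B} in Section \ref{sec:sparse}, and prove Theorems \ref{C} and \ref{D} in Section \ref{sec:alg}. Section \ref{sec:end} states the problem left open.

\section{Background}\label{sec:back}

\subsection*{Notation and generalities}
We write $\{x\}=x-\floor x$, $\br x=\floor{x+1/2}$, $\|x\|=|x-\br x|$ and $e(x)=\exp(2\pi ix)$. A subset of $\N_0$ or of $\R$ is \emph{generalised polynomial} if it is the zero set, in that domain, of a generalised polynomial $g$. Its characteristic function $\floor{1-\{g\}}\floor{1-\{\sqrt2g\}}$ is then a generalised polynomial. Such subsets of $\N_0$ form a Boolean algebra that contains all finite sets and residue classes.

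\subsection*{Automatic sequences}
We refer to \cite{AS03} for the standard closure properties of automatic sequences. Let $\Sigma_k=\{0,\dots,k-1\}$, and let $[w]_k$ be the integer with expansion $w\in\Sigma_k^*$. Our automata read the most significant digit first and ignore leading zeros, and all of their states are accessible. We write $\cS$ for the set of states, $\tau$ for the output map, and $s^w$ for the state reached from $s$ on reading $w$. The following dichotomy is due to Cobham \cite{Cob72} and Szilard, Yu, Zhang and Shallit \cite{SYZS}; see also \cite[Section 3]{BK20}.

\begin{proposition}\label{prop:growth}
Let $Z$ be an infinite $k$-automatic set. Then either $|Z\cap[N]|\gg N^\alpha$ for some $\alpha>0$, or $|Z\cap[N]|\asymp\log^rN$ for some $r\in\N$. In the latter case, the base-$k$ expansions of the elements of $Z$ form a finite union of sets
\begin{equation}\label{eq:arid}
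\{v_0w_1^{l_1}v_1\cdots w_t^{l_t}v_t\mid l_1,\dots,l_t\in\N_0\}
\end{equation}
with $t\leq r$ and non-empty words $w_i$.
\end{proposition}

As in \cite{BK20}, sets of the second kind are called \emph{arid}.

\subsection*{Dynamical systems}
We use the theorem of Bergelson and Leibman \cite{BL07} in the following form; see \cite[Theorem 1.13 and Remark 1.14]{BK20}.

\begin{theorem}\label{thm:BL}
Let $E\subset\N_0$ be generalised polynomial. Then there exists $q\in\N$ with the following property. For each $r\in[q]$ there are a nilsystem $(X,T)$, a point $z\in X$ and a set $Y\subset X$ such that $qn+r\in E$ if and only if $T^nz\in Y$. All the maps $T^j$, $j\geq1$, are uniquely ergodic with the same invariant measure $\mu$, and $\mu(\partial Y)=0$.
\end{theorem}

\subsection*{Diophantine approximation}
We need three classical facts. The first is due to Vinogradov; see \cite{Sch77}.

\begin{theorem}\label{thm:Vin}
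For each $t\in\N$ there exists $C$ such that for all $\alpha\in\R$ and $H\geq2$, some positive integer $q\leq H^C$ satisfies $\|\alpha q^t\|\leq1/H$.
\end{theorem}

\begin{lemma}\label{lem:Kron}
Let $\omega_1,\dots,\omega_d$ be a basis of a number field contained in $\R$. There exists $C$ such that for all $\beta\in\R^d$ and $H\geq2$, each interval of length $H^C$ contains $t$ with $\max_i\|t\omega_i-\beta_i\|\leq1/H$.
\end{lemma}

\begin{proof}
Taking norms gives $|\sum h_i\omega_i|\gg|h|^{1-d}$ for $h\in\Z^d\setminus\{0\}$. By the Erd\H os--Tur\'an--Koksma inequality, the discrepancy of $t\omega\bmod1$ on an interval of length $L$ is therefore $O(L^{-c})$ for some $c>0$.
\end{proof}

\begin{theorem}[Strzelecki \cite{Str63}]\label{thm:Str}
If $n_1<n_2<\cdots$ are positive integers with $\inf n_{i+1}/n_i>1$, then each bounded function on $\{n_i\}$ extends to a uniform limit of trigonometric polynomials on $\Z$.
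\end{theorem}

\section{Estimates up to density zero}\label{sec:dense}

In this section we show that only a periodic component of a generalised polynomial set correlates with automatic sequences. The first lemma is known (cf.\ \cite{Mau86}), and we include its short proof.

\begin{lemma}\label{lem:exp}
For an automaton with real output, put
\[
v_j(s,\alpha)=k^{-j}\sum_{w\in\Sigma_k^j}\tau(s^w)e(\alpha[w]_k).
\]
If $\alpha$ is irrational, then $v_j(s,\alpha)\to0$ as $j\to\infty$ for each state $s$.
\end{lemma}

\begin{proof}
We have
\[
v_{j+l}(s,\alpha)=k^{-l}\sum_{w\in\Sigma_k^l}e(\alpha k^j[w]_k)v_j(s^w,\alpha),
\]
so $V_j=\max_s|v_j(s,\alpha)|$ is non-increasing. Fix $l$ with $k^l>|\cS|$ and put $D=(k^l)!$. Since $\alpha$ is irrational, $\|D\alpha k^j\|\geq1/(2k)$ for infinitely many $j$. For each $s$ there are distinct $w,w'\in\Sigma_k^l$ with $s^w=s^{w'}$. For $j$ as above, the phases of these two terms are at least $1/(2kD)$ apart modulo $1$. Hence $V_{j+l}\leq(1-c)V_j$ for infinitely many $j$, with a fixed $c>0$.
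\end{proof}

\begin{proposition}\label{prop:dense}
For each generalised polynomial set $E\subset\N_0$ there exists a periodic function $\rho\colon\N_0\to[0,1]$ such that every automatic sequence $a\colon\N_0\to\R$ satisfies
\[
\sum_{n<N}a(n)\bigl(1_E(n)-\rho(n)\bigr)=o(N).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:BL}, and let $\rho$ be equal to the corresponding value $\mu(Y)$ on each residue class. Restrictions of automatic sequences to residue classes are automatic. It thus suffices to prove that $\sum_{n<N}a(n)F(T^nz)=o(N)$ for $F=1_Y-\mu(Y)$.

Put $F_{j,s}=k^{-j}\sum_{w\in\Sigma_k^j}\tau(s^w)F\circ T^{[w]_k}$. This function is bounded and continuous almost everywhere. Splitting $[N]$ into intervals of length $k^j$ and using the unique ergodicity of $T^{k^j}$, we get
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n<N}a(n)F(T^nz)\Bigr|\leq\sum_{s\in\cS}\int|F_{j,s}|\,d\mu\leq\sum_{s\in\cS}\Bigl(\int|v_j(s,\alpha)|^2d\nu(\alpha)\Bigr)^{1/2},
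\]
where $\nu$ is the spectral measure of $F$. All powers of $T$ are ergodic and $F$ has mean zero, so $\nu$ has no rational atoms. By Lemma \ref{lem:exp} and dominated convergence, the right-hand side tends to $0$ as $j\to\infty$.
\end{proof}

\section{Generalised polynomials along linear recurrences}\label{sec:geo}

We now prove our main tool. The applications require its constants to be independent of $b$ and $(u_n)$.

\begin{theorem}\label{thm:tool}
Let $\chi\in\Q[X]$ be monic and irreducible with $\chi(0)\notin\{0,\pm1\}$. Let $E\subset\R$ be generalised polynomial, and let $\delta,\e\in(0,1)$. Then there exist $c>0$ and $N_0$ with the following property.

Let $N\geq N_0$, let $b\in\R$, and let $(u_n)$ be a real sequence satisfying the linear recurrence with characteristic polynomial $\chi$. Suppose that $b+u_n\in E$ for all $n$ in a set $S\subset[N]$ with $|S|\geq\delta N$. Then there exist $n\in S$ and an integer $M$ with $\exp(cN)\leq M\leq\exp(\e N)$ such that $b+mu_n\in E$ for at least $M^{1-\e}$ integers $m\in[1,M]$.
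\end{theorem}

Konieczny \cite[Theorem A]{Kon22} showed that if $E$ contains every $k^n$, then for many $m$ it contains $mk^n$ for infinitely many $n$. We follow him in studying the polynomial relations satisfied along the sequence, and then using recurrence in $m$. In place of his arguments with ultrafilters, we use the pigeonhole principle and estimates for Pl\"ucker coordinates.

In this section, implied constants depend only on $\chi$ and $E$.

\subsection*{Triangular maps}
Let $E$ be the zero set of $g$. List the floors in a formula for $g(t)$, starting with the innermost ones, and call their values $-y_1,\dots,-y_{s-2}$. Then $y_i=-\floor{p_i(t,y_1,\dots,y_{i-1})}$ and $g(t)=p_{s-1}(t,y_1,\dots,y_{s-2})$ for some polynomials $p_i$. Put $p_s=\sqrt2p_{s-1}$ and $\cB=[0,1)^{s-2}\times\{0\}^2$. Then $t\in E$ if and only if $(y_i+p_i(t,y))_{i=1}^s\in\cB$ for some $y\in\Z^s$. Membership of $y$ in $\cB$ is determined by the signs (positive, zero or negative) of the $2s$ polynomials in
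\[
\cF=\{y_i,\,1-y_i\mid1\leq i\leq s\}.
\]

Let $d=\deg\chi$. Give $t$ and the variables $x_1,\dots,x_d$ weight $1$. Give $y_1,\dots,y_s$ positive integer weights $w_1<\dots<w_s$ such that each $p_i$ has weighted degree less than $w_i$. Let $P$ be the group of maps of $\R^{d+s}$ of the form
\[
(x,y)\mapsto(x,\,y_1+r_1(x,y),\dots,y_s+r_s(x,y)),
\]
where $r_i$ is a real polynomial of weighted degree less than $w_i$. Note that $r_i$ does not involve $y_i,\dots,y_s$. Let $\Gamma$ be the subgroup of maps with integer coefficients, and let $\Omega$ be the compact set of maps with coefficients in $[0,1]$. Reducing the coefficients of $r_1,\dots,r_s$ in turn shows that $P=\Omega\Gamma$. An invertible $d\times d$ matrix or non-zero scalar $A$ acts on $\R^{d+s}$ by $(x,y)\mapsto(Ax,y)$, and this action normalises $P$.

\begin{lemma}\label{lem:rec}
There exists $C_0$ such that for all $\vt\in\Omega$, $H\geq2$ and $M\in\N$, at least $M/H^{C_0}$ integers $m\in[1,M]$ satisfy
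\begin{equation}\label{eq:return}
m^{-1}\vt m=\vt'\gamma\quad\text{for some }\gamma\in\Gamma\text{ and }\vt'\in P\text{ with }\vt'=\vt+O(1/H).
\end{equation}
\end{lemma}

\begin{proof}
We show that for each $t\in\N_0$ there is a positive integer $q\leq H^{O(1)}$ such that $m=1+qt$ satisfies \eqref{eq:return}. The lemma follows, because each $m$ arises from at most $H^{O(1)}$ values of $t$.

The map $\phi_h=\vt^{-1}(1+th)^{-1}\vt(1+th)$ is given by polynomials $r_i(h,x,y)$ divisible by $h$. If $h$ has weight $1$ and the weights of the $y_i$ are doubled, then $r_i$ has weighted degree less than $2w_i$. Families with these properties form a group, and have a fixed number $l$ of coefficients. Number these coefficients so that those of $r_i$ precede those of $r_{i+1}$. Put $H_l=H$ and $H_{j-1}=H_j^{C'}$, where $C'$ is a large constant.

Suppose that the first $j-1$ coefficients are at most $1/H_{j-1}$ in modulus, and that the $j$-th one belongs to $r_i$. By Theorem \ref{thm:Vin}, replacing $h$ by $q_jh$ for some $q_j\leq H_j^{O(1)}$ brings the $j$-th coefficient within $1/H_j$ of an integer. If $C'$ is large enough, the earlier coefficients stay below $1/H_j$. We remove the integer by composing on the right with the map that subtracts the corresponding multiple of the monomial from $y_i$. This does not affect the earlier coefficients. After $l$ steps, we put $h=1$ and $q=q_1\cdots q_l$. We find that $\phi_q\Gamma$ contains a map with all coefficients at most $1/H$, as required.
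\end{proof}

\subsection*{Homogeneous vectors}
Identify $\Q[X]/(\chi)$ with $\Q^d$ using the basis $1,\dots,X^{d-1}$. Let $A$ be the matrix of multiplication by $X$, and let $\be\in\Z^d$ correspond to $1$.

Let $U$ be the space of real polynomials in $x,y$ of weighted degree at most $w_s$. Matrices, scalars and elements of $P$ act on $U$ on the right by $F\cdot\phi=F\circ\phi$, and hence they act on the exterior algebra $\bigwedge U$. The wedge products of monomials form a basis of $\bigwedge U$. We use it to define integer vectors and a Euclidean norm $|\cdot|$.

We grade $\bigwedge U$ by the total degree in $x$, and write $v^{(j)}$ for the component of $v$ of degree $j$. Thus $v^{(j)}\cdot m=m^jv^{(j)}$. Elements of $P$ fix $x$, so they map a vector of degree $j$ to a sum of vectors of degrees at least $j$. We call $v$ \emph{$\eta$-homogeneous} (of degree $j$) if $|v-v^{(j)}|\leq\eta|v|$.

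The hypothesis $\chi(0)\neq\pm1$ enters only through the next lemma.

\begin{lemma}\label{lem:hom}
For each $v\in\bigwedge U$ and $R\geq1$, the vector $v\cdot A^n$ is $\exp(-R)$-homogeneous for all but $O(R)$ integers $n$.
\end{lemma}

\begin{proof}
The action of $A$ is diagonalisable over $\mathbb C$, and its eigenvalues in degree $j$ are products of $j$ roots of $\chi$. Suppose that eigenvalues $\mu,\mu'$ in degrees $j,j'$ have the same modulus. Taking norms from the splitting field in the equality $\mu\bar\mu=\mu'\bar\mu'$ gives $|\chi(0)|^{2j}=|\chi(0)|^{2j'}$. Hence $j=j'$.

Now write $v\cdot A^n=\sum_\mu\mu^nv_\mu$ as a sum of eigenvectors. Fix a large constant $C'$. If $|\mu|\neq|\mu'|$, then the norms of the two corresponding terms differ by a factor of at least $C'\exp(R)$ for all $n$ outside an interval of length $O(R)$. For $n$ outside all these intervals, the largest term exceeds every term of another degree by this factor. As the largest term is $O(|v\cdot A^n|)$, the claim follows.
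\end{proof}

\subsection*{Proof of Theorem \ref{thm:tool}}
We will choose a large constant $K$, and then a small constant $\kappa>0$, both depending only on $\chi$, $E$ and $\e$. We assume throughout that $N$ is large.

\smallskip\noindent\emph{Step 1: Coordinates.}
Write $u_n=\ell(A^n\be)$ with $\ell\colon\R^d\to\R$ linear. Let $\theta\in P$ be given by $r_i=p_i(b+\ell(x),y)$. Then
\begin{equation}\label{eq:member}
b+\ell(x)\in E\iff\theta(x,y)\in\R^d\times\cB\text{ for some }y\in\Z^s.
\end{equation}
For $n\in S$ choose $y(n)\in\Z^s$ with $\zeta_n:=\theta(A^n\be,y(n))\in\R^d\times\cB$. Write $A^{-n}\theta A^n=\theta_n\gamma_n$ with $\theta_n\in\Omega$ and $\gamma_n\in\Gamma$. For $n,n'\in S$ put
\[
z_{n,n'}=\theta_n^{-1}A^{-n}(\zeta_{n'})=\gamma_n(A^{n'-n}\be,y(n')).
\]
The first expression bounds the size of this point by $\exp(O(1+|n-n'|))$. The second shows that it is rational, and gives the same bound for its denominator.

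\smallskip\noindent\emph{Step 2: A short interval on which all relations are visible.}
For $T\subset S$ let
\[
I(T)=\{F\in U\mid F(\zeta_n)=0\text{ for all }n\in T\}.
\]
Put $\delta_{\dim U}=\delta$ and $\delta_{r-1}=\kappa\delta_r^2/(20s)$ for $1\leq r\leq\dim U$. Let $r\geq1$ be the least integer for which there exists $S'\subset S$ with $|S'|\geq\delta_rN$ and $\operatorname{codim}I(S')\leq r$. Put $I=I(S')$. By minimality (or, if $r=1$, because $1\notin I(T')$ for non-empty $T'$),
\begin{equation}\label{eq:minimal}
I(T')=I\quad\text{whenever }T'\subset S'\text{ and }|T'|\geq\delta_{r-1}N.
\end{equation}

Let $\Xi$ be the wedge product of a basis of $I$, with $\Xi=1$ if $I=0$. Put $L=\floor{\kappa\delta_rN}$ and $Q=\exp(L)$. Call $n$ \emph{good} if the vectors $\Xi\cdot A^n$ and $(f\wedge\Xi)\cdot A^n$, $f\in\cF$, are all $Q^{-K}$-homogeneous. By Lemma \ref{lem:hom}, only $O(KL)$ integers are not good. If $\kappa$ is small, this is less than $\delta_rN/2$. Covering $[N]$ by at most $2N/L$ intervals of length $L$, we find a set $T\subset S'$ of good integers, of diameter at most $L$, with
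\[
|T|\geq\delta_rL/4>2s\delta_{r-1}N.
\]

\smallskip\noindent\emph{Step 3: The choice of $n$.}
For $n\in T$ put $J_n=I\cdot A^n\theta_n$. If $T'\subset T$ and $I(T')=I$, then $J_n$ consists of the polynomials in $U$ that vanish at $z_{n,n'}$ for all $n'\in T'$. These are rational points of height $Q^{O(1)}$. Moreover, $(f\cdot\theta_n)(z_{n,n'})=f(\zeta_{n'})$ for $f\in\cF$, since $f$ does not involve $x$.

Cramer's rule now gives a constant $C$, depending only on $\chi$ and $E$, with two properties. First, the top exterior power of $J_n$ is spanned by an integer vector of norm at most $Q^C$. Second, for $f\in\cF$ and $T'$ as above,
\begin{equation}\label{eq:cramer}
Q^{-C}\max_{n'\in T}|f(\zeta_{n'})|\leq\dist(f\cdot\theta_n,J_n)\leq Q^C\max_{n'\in T'}|f(\zeta_{n'})|.
\end{equation}
Let $T_f$ be the set of $n\in T$ with $|f(\zeta_n)|<Q^{-2C}\max_{n'\in T}|f(\zeta_{n'})|$. By \eqref{eq:minimal} and \eqref{eq:cramer}, we have $|T_f|<\delta_{r-1}N$. We may therefore fix $n\in T$ that lies in none of the $2s$ sets $T_f$. Writing $\vt=\theta_n$ and $J=J_n$, we have
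\begin{equation}\label{eq:typical}
\dist(f\cdot\vt,J)\leq Q^{3C}|f(\zeta_n)|\qquad\text{for all }f\in\cF.
\end{equation}

\smallskip\noindent\emph{Step 4: The relations are preserved.}
Let $\omega$ be an integer vector spanning the top exterior power of $J$, with $|\omega|\leq Q^C$. The vector $v=\omega\cdot\vt^{-1}$ is proportional to $\Xi\cdot A^n$, and $f\wedge v$ is proportional to $(f\wedge\Xi)\cdot A^n$. Hence all these vectors are $Q^{-K}$-homogeneous.

Let $j$ be the least degree with $\omega^{(j)}\neq0$. Then $v$ has no components of smaller degree, and $\omega^{(j)}=(v^{(j)}\cdot\vt)^{(j)}$. As $\omega$ is an integer vector, we get $|v^{(j)}|\gg1\gg Q^{-C}|v|$. If $K>C$, it follows that $v$ is $Q^{-K}$-homogeneous of degree $j$.

Let $D$ be the largest degree in $\bigwedge U$. Put $H=Q^{3C+1}$ and $M=\floor{Q^{K/(2D)}}$, and assume that $K\geq2(3C+1)$. Then for $1\leq m\leq M$, any vector $w$ that is $Q^{-K}$-homogeneous of degree $i$ satisfies
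\begin{equation}\label{eq:scale}
m^{-i}\,w\cdot m=w+O(|w|/H).
\end{equation}

Let $m\in[1,M]$ be an integer satisfying \eqref{eq:return}, so that $m\gamma^{-1}=\vt^{-1}m\vt'$. By the choice of $j$, the vector
\[
m^{-j}\,\omega\cdot m\gamma^{-1}=m^{-j}\,v\cdot m\vt'
\]
has integer coordinates. By \eqref{eq:scale} it equals $\omega+O(Q^C/H)$. It is therefore equal to $\omega$:
\begin{equation}\label{eq:exact}
\omega=m^{-j}\,v\cdot m\vt'.
\end{equation}

\smallskip\noindent\emph{Step 5: The signs are preserved.}
Let $f\in\cF$. Since $f\cdot m=f$, equation \eqref{eq:exact} gives $(f\cdot\vt')\wedge\omega=m^{-j}(f\wedge v)\cdot m\vt'$. We also have $(f\wedge v)\cdot\vt=(f\cdot\vt)\wedge\omega$. Applying \eqref{eq:scale} to $f\wedge v$, we obtain a number $\sigma>0$, a power of $m$, such that
\[
|(\sigma f\cdot\vt'-f\cdot\vt)\wedge\omega|\ll|(f\cdot\vt)\wedge\omega|/H.
\]
For $F\in U$ we have $|F\wedge\omega|=|\omega|\dist(F,J)$. Together with \eqref{eq:typical}, this gives
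\[
\dist(\sigma f\cdot\vt'-f\cdot\vt,J)\ll|f(\zeta_n)|/Q.
\]
The point $z=z_{n,n}\in\{\be\}\times\Z^s$ has size $O(1)$, and all elements of $J$ vanish at it. Evaluating at $z$, we find
\[
|\sigma f(\vt'(z))-f(\zeta_n)|\ll|f(\zeta_n)|/Q.
\]
Thus $f(\vt'(z))$ and $f(\zeta_n)$ have the same sign, also when $f(\zeta_n)=0$. This holds for all $f\in\cF$, so $\vt'(z)\in\R^d\times\cB$.

The point $z'=A^n\gamma_n^{-1}m\gamma^{-1}(z)$ lies in $\{mA^n\be\}\times\Z^s$, and
\[
\theta(z')=A^nm\vt'(z)\in\R^d\times\cB.
\]
By \eqref{eq:member}, we conclude that $b+mu_n\in E$.

Lemma \ref{lem:rec} provides at least $M/H^{C_0}$ such integers $m$. The constants $C$, $C_0$ and $D$ do not depend on $K$, so this is at least $M^{1-\e}$ for large $K$. Finally, $M\leq\exp(\e N)$ if $\kappa\leq\e/K$, and $M\geq\exp(cN)$ because $L\geq\kappa\delta_1N/2$. \qed

\section{Sparse automatic sets}\label{sec:sparse}

We now prove Theorems \ref{B} and \ref{A}. We begin with two standard counting estimates.

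\begin{lemma}\label{lem:count}
Let $Z$ be an infinite $k$-automatic set of lower density zero.
\begin{enumerate}
\item There exists $\sigma<1$ such that any arithmetic progression of length $M$ whose difference is a power of $k$ contains $O(M^\sigma)$ elements of $Z$.
\item For large $n$ we have $|Z\cap[k^n]|\ll|Z\cap[k^{n-1}]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a state \emph{dead} if no accepting state can be reached from it. Suppose that some state does not lead to a dead state. Then every word read from it can be completed to an accepted one with at most $|\cS|$ further letters. This gives $|Z\cap[k^{n+O(1)}]|\gg k^n$ for all $n$, contrary to the assumption.

So every state leads to a dead state. By concatenation, a single word $w$ sends all states to dead states. Thus $w$ does not occur in the expansions of elements of $Z$, even after padding with zeros. If $k^{n-1}<M\leq k^n$, the terms of a progression of length $M$ and difference $k^j$ have distinct blocks of digits in positions $j,\dots,j+n-1$. Only $O(k^{\sigma n})$ such blocks avoid $w$, for some $\sigma<1$. This proves (1).

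For (2), note that the path of an accepted word of length $n$ makes a loop within its first $|\cS|$ letters. Deleting the loop gives an element of $Z\cap[k^{n-1}]$, and each element arises $O(1)$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Z$ be $k$-automatic, and put $Y=E\cap Z\cap[N]$. Suppose that $|Y|\geq\delta|Z\cap[N]|$. If $E$ is the zero set of $g$, we apply Theorem \ref{thm:tool} to the real zero set of $g(t)^2+\{t\}^2$. Its non-negative elements are exactly the elements of $E$. We consider the two cases of Proposition \ref{prop:growth}.

\smallskip\noindent\emph{Case 1: $Z$ is arid.}
Here $|Y|\gg\log^rN$. The number of elements of $Z$ in $[N^{1-\beta},N)$ is $O(\beta\log^rN+\log^{r-1}N)$. We may thus fix $\beta>0$ such that at least half of $Y$ lies below $N^{1-\beta}$. There are $O(\log^{r-1}N)$ relevant choices of a set \eqref{eq:arid} and of the exponents $l_2,\dots,l_t$. For one of them, writing $w=w_1$, we obtain a word $v$ such that
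\[
x_l=[v_0w^lv]_k\in Y\cap[0,N^{1-\beta})
\]
for $\gg\log N$ values of $l\leq\log_kN+1$.

We have $x_l=b+u_l$, where $b$ is independent of $l$ and
\[
u_l=k^{|v|+l|w|}\Bigl([v_0]_k+\frac{[w]_k}{k^{|w|}-1}\Bigr).
\]
The expansions have no leading zeros, so $0<u_l\leq kN^{1-\beta}$ for the above values of $l$. Apply Theorem \ref{thm:tool} with $\chi=X-k^{|w|}$ and with $\e$ small in terms of $\beta$. It gives $N^{c'}$ distinct elements $x_l+(m-1)u_l$ of $E\cap[N]$, for some $c'>0$. This suffices, as $|Z\cap[N]|\ll\log^rN$.

\smallskip\noindent\emph{Case 2: $|Z\cap[N]|\gg N^\alpha$.}
Let $k^{n-1}<N\leq k^n$ and $Z_n=Z\cap[k^n]$. By Lemma \ref{lem:count}(2), $|Y|\geq\delta'|Z_n|$ for a constant $\delta'>0$. Put $\beta=\alpha/4$ and $R=16/(\beta\delta')$. Fix $l$ with $|\cS|R\leq k^{\beta l}$, and put $n'=\floor{(1-\beta)n/l}$.

Write the elements of $Z_n$ with $n$ digits. For $i\in[n']$, the \emph{$i$-th block} consists of the digits in positions $li,\dots,li+l-1$. The \emph{$i$-line} through $x\in Z_n$ consists of the integers obtained by changing the $i$-th block of $x$ without changing the state in which the automaton leaves that block. For each $i$, the $i$-lines partition $Z_n$. Call a line \emph{long} if it has at least $R$ elements.

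The states at the ends of the blocks of $x$ determine which of its lines are long. Choosing the leading digits, then these states, and then the blocks, we see that the number of $x\in Z_n$ on fewer than $\beta n'$ long lines is at most
\[
k^{n-ln'}(|\cS|R)^{n'}k^{\beta ln'}\leq k^{3\beta n+l}=o(|Y|).
\]
Next, consider the pairs $(x,i)$ such that $x$ is the least or the greatest element of $Y$ on a long $i$-line. There are at most $2n'|Z_n|/R\leq\beta n'|Y|/8$ of them. So at most a quarter of the elements of $Y$ occur in $\beta n'/2$ or more such pairs.

It follows that for at least half of all $x\in Y$ there are at least $\beta n'/2$ indices $i$ for which the $i$-line contains elements of $Y$ on both sides of $x$. For each such $x$ there is an integer $a$ with $0<|a|<k^l$ such that $x+ak^{li}\in E$ for at least $\beta n'/(2k^l)$ values of $i\in[n']$. We may take $a>0$ if $x<N/2$, and $a<0$ otherwise.

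Apply Theorem \ref{thm:tool} with $\chi=X-k^l$, $b=x$ and $u_i=ak^{li}$. We choose $\e<1-\sigma$ so small that $k^{ln'}\exp(\e n')\leq N/2$ for large $N$. For each $x$ as above, we obtain $i$ and $M\geq\exp(cn')$ such that $x+mak^{li}\in E\cap[N]$ for at least $M^{1-\e}$ values of $m\leq M$.

There are $\gg|Y|/n^2$ elements $x$ that have the same $i$ and have $M$ in the same interval $[M_0,2M_0)$. By Lemma \ref{lem:count}(1), any one element of $E$ arises from only $O(M_0^\sigma)$ of them. Therefore
\[
|E\cap[N]|\gg|Y|M_0^{1-\e-\sigma}/n^2\gg N^{c'}|Z\cap[N]|
\]
for some $c'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For each of the finitely many values $t$ of $f$, let $\rho_t$ be the function given by Proposition \ref{prop:dense} for the set $\{n\mid g(n)=t\}$. Let $q$ be a common period of these functions. The minimum in the theorem is attained in the finite set $\mathcal P$ of $q$-periodic sequences with values in $f(\N_0)$. For $b\in\mathcal P$, the set $Z_b=\{n\mid f(n)\neq b(n)\}$ is automatic and infinite. So $\Delta_N(f,b)\gg\log N$ by Proposition \ref{prop:growth}, and the second claim follows from the first.

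Testing against residue classes shows that $\sum_t\rho_t\leq1$. Hence
\begin{align*}
N-\Delta_N(f,g)&=\sum_{n<N}\rho_{f(n)}(n)+o(N)\\
&\leq\sum_{r\in[q]}\max_t|\{n\in[N]\mid n\equiv r\bmod q,\ f(n)=t\}|+o(N).
\end{align*}
In other words, $\Delta_N(f,g)\geq\min_b\Delta_N(f,b)-o(N)$. If every $Z_b$ has positive lower density, we are done.

Otherwise, let $Z=Z_b$ have lower density zero, and put $E=\{n\mid g(n)\neq b(n)\}$. Then $f\neq g$ on the symmetric difference of $Z$ and $E$. Fix $\delta>0$ and let $N$ be large. If $|E\cap Z\cap[N]|<\delta|Z\cap[N]|$, then $\Delta_N(f,g)\geq(1-\delta)\Delta_N(f,b)$. If not, Theorem \ref{B} gives $\Delta_N(f,g)\geq(N^c-1)\Delta_N(f,b)$. Since $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{C} and \ref{D}}\label{sec:alg}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Let $E$ be the zero set of $g$. Apply Theorem \ref{thm:tool} to the real zero set of $g(\br t)$, with $\chi$ the minimal polynomial of $\lambda$, $u_n=\lambda^n$, $b=0$, $S=[N']$ and $\delta=\e=1/2$. For each large $N'$, we obtain at least $\exp(cN'/2)$ distinct elements $\br{m\lambda^n}$ of $E$ below $\lambda^{N'}\exp(N')$.
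\end{proof}

\subsection*{Conditions on digits}
For the constructions, we store an infinite sequence of parameters in finitely many real constants. The use of real constants to encode sparse sets goes back to \cite{BK18}.

\begin{lemma}\label{lem:digits}
Let $K\geq1$ and $B_0\geq2$ be integers, and put $D=5K+5$ and $B_j=B_0^{D^j}$. Let $F_j$ be the set of positive integers
\[
n=z_1B_j+\dots+z_KB_j^K,\qquad z_i\in[B_j],
\]
whose digits satisfy a Boolean combination of conditions $\Pi_j(z)\geq0$. Assume that the form of this combination does not depend on $j$, and that each $\Pi_j$ is a polynomial of degree at most $K$ with integer coefficients of size $O(B_j^K)$. Then $\bigcup_jF_j$ is generalised polynomial.
\end{lemma}

\begin{proof}
We may disregard finitely many $n$. Put $\alpha=\sum_jB_j^{-1}$. The set $\cD=\{n\mid\floor{n^4\{\alpha n\}/2}=0\}$ is generalised polynomial. Given a large $n$, choose $j$ with $B_j^{1/2}\leq n<B_{j+1}^{1/2}$ and write $B=B_j$. Then $\alpha=p/B+\eta$, where $p$ is coprime to $B$ and $B^{-D}<\eta<2B^{-D}$. So $\{\alpha n\}=\{pn/B\}+\eta n$.

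If $B\nmid n$, then $n^4\{\alpha n\}\geq B$ and $n\notin\cD$. If $B\mid n$, then $n^4\{\alpha n\}=\eta n^5$. Hence $\cD=\bigcup_j\cD_j$, where $\cD_j$ consists of positive multiples of $B_j$ below $2B_j^{K+1}$, and includes all those below $B_j^{K+1}$. We allow an extra digit $z_{K+1}$ and add the condition $-z_{K+1}\geq0$. It remains to express a single condition $\Pi_j(z)\geq0$ on $\cD$.

Put $M=3K+3$. Given integers $0\leq c_j\leq B_j^{M-1}$, let $\beta=\sum_jc_jB_j^{-M}$. For $n\in\cD_j$ we have
\begin{equation}\label{eq:advice}
\{\beta n\}=\{c_jn/B^M\}+O(B^{-4K-4}).
\end{equation}
Indeed, the earlier terms of the series contribute an integer, and the later ones contribute a non-negative number of size $O(n/B^D)$.

Taking $c_j=B_j^{M-i}$ in \eqref{eq:advice}, we approximate the numbers $t_i=\{n/B^i\}$ for $1\leq i\leq K+2$. Since $z_i=Bt_{i+1}-t_i$, the odd integer $2\Pi_j(z)+1$ is a polynomial in the $t_i$ of degree at most $K$, with integer coefficients of size $O(B^{2K})$. For each such coefficient $c$, we approximate $cn/B^M$ by applying \eqref{eq:advice} to the positive and negative parts of $c$. Combining these approximations gives a generalised polynomial $G$ with
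\[
G(n)=nB^{-M}(2\Pi_j(z)+1)+O(B^{-4K-4})\qquad\text{for }n\in\cD_j.
\]
The modulus of the main term is at least $B^{-M}$ and is $O(B^{-2})$. So for large $j$ we have $\Pi_j(z)\geq0$ if and only if $\floor{G(n)}=0$.
\end{proof}

We will use the lemma with $B_j=k^{T_j}$ and $T_j=D^jT_0$, once for each integer $T_0\in[K,KD)$. Since $K(T_0+1)\leq(K+1)T_0$, the resulting intervals
\begin{equation}\label{eq:cover}
[KT_j,(K+1)T_j),\qquad j\geq0,\quad K\leq T_0<KD,
\end{equation}
cover $[K^2,\infty)$.

\begin{example}\label{ex:sharp}
Take $F_j=\{zB_j^K\mid0<z<B_j\}$. This set contains $k^n$ for all $n$ in the interval \eqref{eq:cover}. Taking the union over $j$ and $T_0$ and adding a finite set, we get a generalised polynomial set that contains all powers of $k$ and has $O(N^{1/K})$ elements below $N$.
\end{example}

\subsection*{Powers of algebraic numbers}
We will find a real number $\xi$ such that the digits of $\br{\xi\lambda^n}$ display the coordinates of an algebraic integer of known norm.

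\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $\omega_1,\dots,\omega_d$ be an integral basis of $\Q(\lambda)$, and let $a\in\N$ be least such that $a\lambda$ is an algebraic integer. For $0\leq l\leq T$, the number $a^T\lambda^l$ is an algebraic integer of norm $\pm a^{dT}$. Fix an integer $k>\max(a,\lambda^2,2d)$ such that, for all $T\geq1$, the coordinates of these numbers are less than $k^T/4$ in modulus.

Let $K$ be large, fix $T_0\in[K,KD)$, and put $\rho_j=(\lambda^K/a)^{T_j}$. We omit the index $j$ when it is clear.

We claim that there exists $\xi\in[1/4,1/2]$ such that, for every $j$, there are integers $b_1,\dots,b_d$ with
\begin{equation}\label{eq:xi}
|\xi\rho\omega_i-b_i|\leq B^{-2},\qquad b_i\equiv B^i\pmod{B^{d+1}}.
\end{equation}
Apply Lemma \ref{lem:Kron} with $t=\xi\rho/B^{d+1}$ and $H=2B^{d+3}$. It gives a constant $C\geq1$, independent of $K$, such that each interval of length $B^C/\rho$ contains a closed interval of length $B^{-C}/\rho$ on which \eqref{eq:xi} holds. For large $K$ we have $\rho\geq B^{3C}$. Then $B_0^C/\rho_0\leq1/4$ and
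\[
B_{j+1}^C/\rho_{j+1}=(B_j^C/\rho_j)^D\leq B_j^{-C}/\rho_j.
\]
The claim follows by taking nested intervals.

Let $Y_j$ be the set of algebraic integers $y=\sum y_i\omega_i$ of norm $\pm a^{dT}$ with all $|y_i|<B/4$. For $y\in Y_j$ put $\nu(y)=\sum b_iy_i$. Then
\begin{equation}\label{eq:nu}
|\nu(y)-\xi\rho y|<1/8,\qquad\nu(y)\equiv\sum_{i=1}^dy_iB^i\pmod{B^{d+1}}.
\end{equation}
Let $F_j=\nu(Y_j)\cap(0,B^{K+1})$. If $n=\nu(y)\in F_j$ has digits $z_i$, then \eqref{eq:nu} gives $y_i=z_i+c_i-Bc_{i+1}$ for some carries $c_i\in\{0,1\}$. Thus $n=\sum_{i=1}^Kz_iB^i>0$ lies in $F_j$ if and only if, for some choice of the carries, these formulae define an element $y\in Y_j$ with $\nu(y)=n$. We have $b_i=O(B^{K/2})$, so for large $K$ this is a condition of the type allowed in Lemma \ref{lem:digits}. Hence $F=\bigcup_jF_j$ is generalised polynomial, and so is
\[
E(T_0)=\{n\in\N_0\mid\br{\xi n}\in F\}.
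\]

If $0\leq l<T$ and $y=a^T\lambda^l$, then $y\in Y_j$ and $\rho y=\lambda^{KT+l}$. By \eqref{eq:nu}, the integer nearest to $\xi\br{\lambda^{KT+l}}$ is $\nu(y)$, and it lies in $F_j$. Since the intervals \eqref{eq:cover} cover $[K^2,\infty)$, the union $E$ of the sets $E(T_0)$ and a suitable finite set contains $E_\lambda$.

It remains to bound the size of $E$. There are $T^{O(1)}$ ideals of norm $a^{dT}$. The conjugates of an element of $Y_j$ have moduli $\ll B$, and hence also $\gg B^{1-d}$. By Dirichlet's unit theorem, each ideal therefore has $T^{O(1)}$ generators in $Y_j$. So $|F_j|\leq T_j^{O(1)}$, while all elements of $F_j$ are at least $k^{T_j}$. It follows that $|E\cap[N]|=O(\log^rN)$ for some $r$.
\end{proof}

In the final proof we pass to a subset of a lacunary set. A similar step for recurrence sequences appears in \cite{BK23}.

\begin{proof}[Proof of Theorem \ref{D}]
Here $a=1$. For each embedding $\sigma$ of $\Q(\lambda)$, write $|\sigma(\lambda)|=\lambda^{r_\sigma}$ with $r_\sigma\in\Q$. We repeat the previous proof, adding to the definition of $Y_j$ the conditions
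\begin{equation}\label{eq:ray}
y>0,\qquad|\sigma(y)|=y^{r_\sigma}\quad\text{for all }\sigma.
\end{equation}
These are semialgebraic conditions on $(y_1,\dots,y_d)$ with real algebraic coefficients. By the Tarski--Seidenberg theorem, they are equivalent to a fixed Boolean combination of polynomial inequalities with integer coefficients. So Lemma \ref{lem:digits} still applies for large $K$. The powers of $\lambda$ satisfy \eqref{eq:ray}, and we again obtain a generalised polynomial set $E\supset E_\lambda$.

The units satisfying \eqref{eq:ray} form a subgroup of $\R_{>0}$. It is discrete, because a bound on $y$ gives a bound on all of its conjugates. So it is generated by some $\mu>1$, and it contains each $\rho_j$. By \eqref{eq:nu}, every element of $E$ is within $O(1)$ of a power of $\mu$. Splitting $E$ into residue classes to a large modulus, we write it as the union of a finite set and finitely many generalised polynomial sets $E'$ that satisfy the hypothesis of Theorem \ref{thm:Str}.

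For each $E'$, that theorem gives a trigonometric polynomial that differs from $1_{E_\lambda}$ by at most $1/4$ on $E'$. Let $\alpha_1,\dots,\alpha_t$ be its frequencies. If $R$ is a large integer, then for $n\in E'$ the numbers $\floor{R\{\alpha_in\}}$, $1\leq i\leq t$, determine whether $n\in E_\lambda$. These are generalised polynomials with finitely many values. Hence each $E'\cap E_\lambda$ is generalised polynomial, and so is $E_\lambda$.
\end{proof}

\begin{example}
The polynomial $X^3-\sqrt2X^2-\sqrt2X-1$ has one real root $\lambda=2.243\ldots$ and two complex roots of modulus $\lambda^{-1/2}$. Changing the sign of $\sqrt2$ replaces the roots by their reciprocals, and the product of the two cubics is $X^6-2X^4-6X^3-2X^2+1$. As $\lambda$ is a unit with $1<\lambda<1+\sqrt2$, it does not lie in $\Q(\sqrt2)$. Since $\sqrt2=(\lambda^3-1)/(\lambda^2+\lambda)$, it has degree $6$.

The conjugates of $\lambda$ thus have moduli $\lambda^{\pm1}$ and $\lambda^{\pm1/2}$, and $E_\lambda$ is generalised polynomial by Theorem \ref{D}. For $n\geq1$, the number $\lambda^n$ has a conjugate of modulus $\lambda^{n/2}$, so it is neither a Pisot nor a Salem number.
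\end{example}

\section{Concluding remarks}\label{sec:end}

Let $\lambda>1$ be an algebraic integer of degree at most $2$, or a cubic one with complex conjugates. Theorems \ref{C} and \ref{D} show that $E_\lambda$ is generalised polynomial exactly when $\lambda$ is a unit. The first algebraic integers that they leave undecided are the totally real cubic units. For these, Theorem \ref{C}(2) shows that the obstruction found in this paper is absent, so a different idea is needed.

\begin{question}
Let $\lambda>1$ be real, and suppose that $E_\lambda$ is generalised polynomial. Must $\lambda$ satisfy the hypothesis of Theorem \ref{D}?
\end{question}

\end{document}
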